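\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\mlu}{\mathrm{MLU}}
\newcommand{\gmlu}{\mathrm{GMLU}}
\newcommand{\fo}{\mathrm{FO}}
\newcommand{\Mod}{\mathrm{Mod}_n(\tau)}
\newcommand{\size}{\mathrm{size}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\di}{\blacklozenge}
\newcommand{\bo}{\blacksquare}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Relating description complexity to entropy\\ via Hamming distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Jaakkola, Kuusisto and Vilander on graded universal modal logic GMLU. The theorem states that, asymptotically, the expected Boltzmann entropy of a random model is its expected description complexity times the size of the vocabulary. The original proof analyses a formula size game. We replace the game by one inequality: a formula defining an isomorphism class is at least as long as the Hamming distance between any two models in the class. The proof gives explicit error terms and uses neither Stirling's approximation nor the law of large numbers. We also give short proofs of the two companion results, which concern the logic MLU without counting and first-order logic FO.
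\end{abstract}

\section{Introduction}

This article concerns two measures of how complicated a class of finite models is. The description complexity $C$ of the class is the size of a shortest formula defining it. The Boltzmann entropy $H_B$ of the class is the logarithm of its cardinality. Our objective is a simple proof of the connection between the two that was found by Jaakkola, Kuusisto and Vilander \cite{JKV}.

Let $\tau$ be a finite set of proposition symbols. The logic $\gmlu$ has modalities $\di^{\geq d}$, stating that at least $d$ points of the model satisfy a given formula, and such a modality contributes $d$ to formula size. Choose a $\tau$-model with domain $\{1,\dots,n\}$ uniformly at random and consider its $\gmlu$-equivalence class. Writing $\langle\cdot\rangle$ for expected value, the main theorem of \cite{JKV} (Corollary 4.5 there) is that
\begin{equation}\label{eq:main}
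\langle H_B\rangle \sim |\tau|\langle C\rangle \qquad\text{as } n\to\infty.
\end{equation}
We prove it by showing that for all $n\geq 1$ and $k=|\tau|\geq 1$,
\[
kn-2^k\log(n+1)\leq\langle H_B\rangle\leq kn
\qquad\text{and}\qquad
n-\sqrt n\leq\langle C\rangle\leq n+k2^{k+1}.
\]
The difficulty lies in the lower bound on $\langle C\rangle$. We show that if two isomorphic models differ at $r$ points, then every formula defining their class has size at least $r$. In a random model about half of the points satisfy the first proposition symbol. Exchanging them with the other points gives an isomorphic model that differs from the original almost everywhere, and the bound follows.

The complete proof of \eqref{eq:main} consists of Lemma \ref{lem:tests} and Section \ref{sec:gmlu}. Sections \ref{sec:mlu} and \ref{sec:fo}, which it does not use, cover the other two results of \cite{JKV}: for the fragment $\mlu$ without counting, the largest class is the hardest to define, and for $\fo$ with a relation of arity at least two, $\langle C\rangle$ outgrows $\langle H_B\rangle$. In the Appendix we recover the bounds of \cite{JKV} for individual $\gmlu$-classes. They turn out to say that description complexity equals Hamming diameter up to an additive constant.

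Concerning earlier work, \eqref{eq:main} is a logical analogue of the relation between Shannon entropy and expected Kolmogorov complexity \cite{LV}. The only earlier proof known to us is the one in \cite{JKV}. For the lower bound it introduces a formula size game, in the tradition of \cite{Razborov,AI,HV}. It attaches a directed graph to each position, follows the minimum cost of a cover of that graph through each kind of move, and then solves the covering problem for the initial position. The expected values are estimated with Stirling's approximation and the weak law of large numbers. The later articles \cite{JKVmon,JKVfo}, on bounded counting and on monadic $\fo$, also obtain their lower bounds from games.

Several of our ingredients come from \cite{JKV}. These are the defining formulas (up to small changes), the idea of altering a model at one point, and the observation that a counting modality notices such an alteration only at its threshold. The use of one-coordinate changes to bound formula size goes back at least to Khrapchenko \cite{Khr}. The new step is to let a \emph{second model of the same class} prescribe the alterations. Each alteration can then be charged directly to a threshold in the formula, so no game, graph or covering problem arises. For the entropy, we combine an identity noted in \cite[Proposition 2.3]{JKV} with the polynomial bound on the number of classes familiar from the method of types \cite[Chapter 11]{CT}. Everything that we use from these sources is proved below.

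\section{Preliminaries}

Logarithms are to base two, and $f\sim g$ means that $f(n)/g(n)\to 1$. The logics and complexity measures are those of \cite{JKV}.

Let $\tau=\{p_1,\dots,p_k\}$ and $W=\{1,\dots,n\}$, where $k,n\geq 1$. A \textbf{type} is one of the $2^k$ truth assignments to $\tau$. A \textbf{model} $\fA$ gives each point $w\in W$ a type $\fA(w)$, and $\Mod$ is the set of all $2^{kn}$ models. Two models are \textbf{isomorphic} if they differ by a permutation of $W$, or equivalently, if each type has equally many points in both.

The formulas $\varphi$ of \textbf{graded universal modal logic} $\gmlu$ and the \textbf{propositional} formulas $\psi$ are given by
\begin{align*}
\varphi &::= \di^{\geq d}\psi \mid \bo^{<d}\psi \mid \varphi\lor\varphi \mid \varphi\land\varphi \mid \di^{\geq d}\varphi \mid \bo^{<d}\varphi,\\
\psi &::= p \mid \neg p \mid \psi\lor\psi \mid \psi\land\psi,
\end{align*}
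with $p\in\tau$ and $d\in\mathbb N$. The formula $\di^{\geq d}\theta$ is true if at least $d$ points satisfy $\theta$, and $\bo^{<d}\theta$ is true if fewer than $d$ points falsify $\theta$. Thus the truth value of a $\gmlu$-formula is the same at all points of a model, and it is invariant under isomorphism. \textbf{Universal modal logic} $\mlu$ allows only the modalities $\di:=\di^{\geq 1}$ and $\bo:=\bo^{<1}$.

The \textbf{size} of a formula is computed by counting $1$ for each literal, $1$ for each binary connective and $d$ for each modality $\di^{\geq d}$ or $\bo^{<d}$. We write $\neg\psi$ for the negation of $\psi$ in negation normal form, so $\size(\neg\psi)=\size(\psi)$ and $\neg\neg\psi=\psi$. For a type $\pi$, let $\psi_\pi$ be the conjunction of the $k$ literals true in $\pi$. Its size is $2k-1$.

Each logic partitions $\Mod$ into \textbf{classes} of models that satisfy the same formulas. A formula \textbf{defines} a class $M$ if $M$ is the set of its models in $\Mod$. The \textbf{description complexity} $C(M)$ is the least size of such a formula in the logic under discussion, and the \textbf{Boltzmann entropy} of $M$ is $H_B(M):=\log|M|$. A uniformly random model lies in $M$ with probability $\mu(M):=|M|/|\Mod|$, and we put
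\[
\langle C\rangle:=\sum_M\mu(M)C(M),\qquad \langle H_B\rangle:=\sum_M\mu(M)H_B(M).
\]

An innermost modal subformula of $\varphi\in\gmlu$ can be written as $\di^{\geq d}\psi$ or as its negation $\bo^{<d}\neg\psi$, with $\psi$ propositional. For each occurrence of such a subformula, we call $(\psi,d)$ a \textbf{test} of $\varphi$. A model \textbf{passes} the test if at least $d$ of its points satisfy $\psi$.

\begin{lemma}\label{lem:tests}
Let $(\psi_1,d_1),\dots,(\psi_t,d_t)$ be the tests of $\varphi$. Then
\[
\size(\varphi)\geq t-1+\sum_{i=1}^t\big(d_i+\size(\psi_i)\big),
\]
and any two models in $\Mod$ that pass the same tests agree on $\varphi$.
\end{lemma}
\begin{proof}
The formula $\varphi$ is built from its $t$ innermost modal subformulas by $t-1$ binary connectives and possibly further modalities. This gives the inequality. Each further modality counts either $0$ or $n$ points, according to the truth value of its argument. Hence the outcomes of the tests determine the truth value of $\varphi$.
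\end{proof}

\section{MLU: The largest class is the hardest to define}\label{sec:mlu}

All tests of an $\mlu$-formula have $d=1$, so models that realize the same types are $\mlu$-equivalent. Conversely, the models realizing exactly the types in a set $\Pi$ are defined by
\[
\varphi_\Pi:=\bigwedge_{\pi\in\Pi}\di\psi_\pi\land\bigwedge_{\pi\notin\Pi}\bo\neg\psi_\pi,
\]
which has size $(2k+1)2^k-1$. Assume that $n\geq 2^k$, and let $M^*$ be the class of models realizing every type.

\begin{theorem}\label{thm:mlu}
In $\mlu$ we have $C(M^*)=(2k+1)2^k-1>C(M)$ for every class $M\neq M^*$. If $n$ is large enough in terms of $k$, then also $H_B(M^*)>H_B(M)$.
\end{theorem}
\begin{proof}
Let $\varphi$ define $M^*$ and let $\pi$ be a type. By Lemma \ref{lem:tests}, some test $(\psi,1)$ of $\varphi$ distinguishes a fixed model $\fA\in M^*$ from a model realizing all types except $\pi$. Then $\pi$ is the only type that satisfies $\psi$. Thus $\psi$ mentions all $k$ symbols and has size at least $2k-1$. Different types give different tests, so Lemma \ref{lem:tests} yields $\size(\varphi)\geq 2^k-1+2^k\cdot 2k$, matching the formula above.

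Any other class is defined by some $\varphi_\Pi$ where $\Pi$ is nonempty and omits a type. There are then types $\pi\in\Pi$ and $\rho\notin\Pi$ that differ in just one symbol. Since $\varphi_\Pi$ excludes $\rho$, we get a shorter equivalent formula by deleting the literal of that symbol from $\di\psi_\pi$ (or deleting the whole conjunct if $k=1$).

Finally, $1-\mu(M^*)\leq 2^k(1-2^{-k})^n$, which is below $1/2$ for large $n$.
\end{proof}

\section{GMLU: Entropy and description complexity are\\ asymptotically proportional}\label{sec:gmlu}

Suppose that a model has $n_\pi$ points of type $\pi$, for each $\pi$. These numbers sum to $n$, so the isomorphism class of the model is defined by
\begin{equation}\label{eq:upper}
\bigwedge_{\pi:\,n_\pi>0}\di^{\geq n_\pi}\psi_\pi,
\end{equation}
a formula of size at most $n+k2^{k+1}$. In particular, the classes of $\gmlu$ are the isomorphism classes. We estimate $\langle H_B\rangle$ and $\langle C\rangle$ in turn.

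\subsection{Expected Boltzmann entropy}

Here it suffices to know that there are few classes.

\begin{theorem}\label{thm:entropy}
$kn-2^k\log(n+1)\leq\langle H_B\rangle\leq kn$.
\end{theorem}
\begin{proof}
A class is determined by the numbers $n_\pi$, so there are $N\leq(n+1)^{2^k}$ classes. Since $|M|=2^{kn}\mu(M)$ and the logarithm is concave,
\[
0\leq kn-\langle H_B\rangle=\sum_M\mu(M)\log\frac1{\mu(M)}\leq\log N\leq 2^k\log(n+1).\qedhere
\]
\end{proof}

\subsection{Expected description complexity}

The \textbf{Hamming distance} $\dist(\fA,\fB)$ of two models is the number of points $w$ with $\fA(w)\neq\fB(w)$. The following lemma takes the place of the formula size game.

\begin{lemma}\label{lem:distance}
If $\fA$ and $\fB$ belong to the same class $M$, then $C(M)\geq\dist(\fA,\fB)$.
\end{lemma}
\begin{proof}
Let $\varphi$ define $M$. For each test $(\psi,d)$ of $\varphi$ we mark at most $d$ points of $W$. As $\fA$ and $\fB$ are isomorphic, $\psi$ holds at the same number $c$ of points in both.
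\begin{itemize}
\item If $c=d$, mark the points that satisfy $\psi$ in $\fA$.
\item If $c=d-1$, mark the points that satisfy $\psi$ in $\fB$.
\end{itemize}
Otherwise mark nothing. Altogether at most $\size(\varphi)$ points are marked.

Now suppose that $\fA(w)\neq\fB(w)$, and alter $\fA$ by giving the single point $w$ the type $\fB(w)$. The type $\fA(w)$ loses a point, so the altered model is outside $M$. By Lemma \ref{lem:tests}, the outcome of some test $(\psi,d)$ changes. Either the number of points satisfying $\psi$ falls from $d$ to $d-1$, and then $w$ satisfies $\psi$ in $\fA$, or it rises from $d-1$ to $d$, and then $w$ satisfies $\psi$ in $\fB$. In both cases $w$ is marked.
\end{proof}

\begin{theorem}\label{thm:complexity}
$n-\sqrt n\leq\langle C\rangle\leq n+k2^{k+1}$.
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{eq:upper}. For the lower bound, let $\fA\in M$ have $X$ points satisfying $p_1$. Form $\min(X,n-X)$ disjoint pairs, each with one point satisfying $p_1$ and one satisfying $\neg p_1$. Exchanging the types within every pair gives an isomorphic model that differs from $\fA$ at all paired points. By Lemma \ref{lem:distance},
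\[
C(M)\geq 2\min(X,n-X)=n-|2X-n|.
\]
When $\fA$ is uniformly random, $2X-n$ is a sum of $n$ independent uniform signs $\pm1$. Hence $\mathbb E\,|2X-n|\leq\sqrt{\mathbb E[(2X-n)^2]}=\sqrt n$.
\end{proof}

For fixed $\tau$, Theorems \ref{thm:entropy} and \ref{thm:complexity} give $\langle H_B\rangle\sim|\tau|n$ and $\langle C\rangle\sim n$, with errors $\mathcal O(\sqrt n)$. This proves the main theorem.

\begin{corollary}\label{cor:main}
$\langle H_B\rangle\sim|\tau|\langle C\rangle$. More precisely, $\langle H_B\rangle=|\tau|\langle C\rangle+\mathcal O(\sqrt n)$, where the implied constant depends only on $|\tau|$.
\end{corollary}

\section{FO: Description complexity outgrows entropy}\label{sec:fo}

Now let $\tau$ be a fixed finite relational vocabulary of maximum arity $m\geq 2$, and let $\Mod$ be the set of $\tau$-structures on $W$. Sentences of $\fo$ may use equality and are in negation normal form. Their size is the total number of literals, binary connectives and quantifiers. The classes are again the isomorphism classes, and $C$, $H_B$ and $\mu$ are defined as before.

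The next bound is stated for graphs in \cite{PV} and proved in \cite{JKV} by counting sentences. We count sentences as well. The only simplification is that the trivial bound $|M|\leq n!$ replaces the results of Fagin on rigid structures used in \cite{JKV}.

\begin{theorem}\label{thm:fo}
Let $s=\lfloor n^m/(2m^2\log n)\rfloor$, and choose a class $M$ either according to $\mu$ or uniformly. Then $C(M)>s$ with probability tending to $1$.
\end{theorem}
\begin{proof}
A sentence of size at most $s$ has at most $s$ variables, which we may take to be among $x_1,\dots,x_s$. In Polish notation, padded with blanks, it is a word of length $s$ whose letters are literals, $\land$, $\lor$, $\exists x_i$, $\forall x_i$ and the blank. The alphabet has $\mathcal O(s^m)$ letters, which is at most $n^{m^2}$ for large $n$. So at most $n^{m^2s}\leq 2^{n^m/2}$ classes satisfy $C(M)\leq s$.

There are at least $2^{n^m}$ structures and each class contains at most $n!$ of them. Under either distribution, a class therefore has probability at most $n!/2^{n^m}$. Thus $\Pr[C(M)\leq s]\leq 2^{n\log n-n^m/2}$, which tends to $0$.
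\end{proof}

\begin{corollary}
In $\fo$ we have $\langle H_B\rangle/\langle C\rangle\to 0$.
\end{corollary}
\begin{proof}
We have $\langle H_B\rangle\leq\log n!\leq n\log n=o(s)$, while $\langle C\rangle\geq(1-o(1))s$.
\end{proof}

\section{Appendix}

The two complements below are not needed for Corollary \ref{cor:main}. They show that Lemma \ref{lem:distance} also gives the full lower bound that \cite{JKV} derives from the game for $\gmlu$.

\subsection{The description complexity of a single class}

Let $\diam(M)$ be the largest Hamming distance between two models in $M$. The next proposition contains \cite[Theorem 4.3]{JKV} and explains the expression that occurs there.

\begin{proposition}
Let $M$ be a class of $\gmlu$ in which a most frequent type $\rho$ has $a$ points. Then $\diam(M)=\min(n,2(n-a))$ and
\[
\diam(M)\leq C(M)\leq\diam(M)+k2^{k+1}.
\]
\end{proposition}
\begin{proof}
Two models in $M$ can differ at a point only if one of them gives it a type other than $\rho$. Hence $\diam(M)\leq\min(n,2(n-a))$. If $a>n/2$, the distance $2(n-a)$ is attained by exchanging the $n-a$ points of other types with $n-a$ points of type $\rho$. If $a\leq n/2$, take a model in $M$ where each type occupies an interval of $W$, and shift it cyclically by $a$. Every point moves by $a$ or $n-a\geq a$ positions and so leaves its interval. This gives distance $n$.

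The lower bound on $C(M)$ is Lemma \ref{lem:distance}. For the upper bound, use the shorter of \eqref{eq:upper} and
\[
\bo^{<n-a+1}\psi_\rho\land\bigwedge_{\pi\neq\rho:\,n_\pi>0}\di^{\geq n_\pi}\psi_\pi,
\]
which also defines $M$ and has size at most $2(n-a)+k2^{k+1}$.
\end{proof}

\subsection{Mixing literals and modalities}

The grammar of \cite{JKV} does not generate formulas such as $\di^{\geq 2}(p_1\land\di^{\geq 3}p_2)$. All our bounds for $\gmlu$ remain true if these are admitted, that is, if we require only that every literal lies in the scope of some modality. The classes and the upper bounds are unaffected, so only Lemma \ref{lem:distance} has to be checked.

Given $\varphi$ and the model $\fA$ of that lemma, consider every occurrence of a subformula $\di^{\geq d}\theta$ or $\bo^{<d}\neg\theta$, innermost or not. Let its test be $(\psi,d)$, where $\psi$ is obtained from $\theta$ by replacing the maximal modal subformulas with their truth values in $\fA$. The thresholds of these tests sum to at most $\size(\varphi)$. If a model passes the same tests as $\fA$, then by induction on nesting depth it agrees with $\fA$ on every modal subformula, and hence on $\varphi$. These are the only two properties of tests used in the proof of Lemma \ref{lem:distance}.

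\end{document}
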